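\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\underline{\delta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stochastic stability under singular noise]{On stochastic stability of summable interval maps under singular noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong stochastic stability, with the optimal exponent of convergence, for ergodic interval maps which are summable with exponent one. The noise may be biased and singular: for instance, any bounded additive noise which is not carried by a set of dimension zero is allowed. The method also applies to Markov chains of Katok--Kifer type. An example shows that non-degeneracy of the noise at its own scale is not sufficient.
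\end{abstract}

\maketitle

\section{Introduction}
The statistics of an interval map with critical points can be destroyed by arbitrarily small deterministic changes and yet survive small random ones. This was discovered by Katok and Kifer~\cite{KK}. For general random maps the strongest result known to us is due to Shen~\cite{Sh}. Like its predecessors, it requires the noise to spread every point mass into a density. In this paper we show that much less randomness is needed, and we estimate the speed of convergence.

Throughout, $I=[0,1]$ and $f:I\to I$ is as in~\cite{Sh}. Thus $f$ is of class $C^3$ with non-flat critical points, all its periodic points are hyperbolic repelling, it is ergodic with respect to the Lebesgue measure, and
$$\sum_{n=0}^\infty |Df^n(v)|^{-1}<\infty\quad\text{for each critical value } v.$$
Let $\ell$ be the largest order of a critical point. By~\cite{BRSS}, $f$ has an absolutely continuous invariant probability measure $\mu$, whose density belongs to $L^p$ for every $p<\ell/(\ell-1)$.

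Fix $\beta\in(0,1/\ell]$. Let $\Omega_\eps$ be the set of Lipschitz maps $g:I\to I$ with
\begin{equation}\label{eqn:close}
|g-f|\le\eps\quad\text{and}\quad |Dg-Df|\le \eps^\beta\big(|Df|+\eps^{1-1/\ell}\big)\ \text{ a.e.}
\end{equation}
For $\beta=1/\ell$ it contains the $\eps$-neighborhood of $f$ in the $C^1$ metric. We call $g\in\Omega_\eps$ {\em $L$-regular} if it is $C^1$ with at most $L$ critical points, $\log|Dg|$ is locally Lipschitz away from them, and
$$|Dg|\ge(\eps d_g)^L,\qquad \big|D\log|Dg|\big|\le(\eps d_g)^{-L}.$$
Here $d_g$ is the distance to the critical set of $g$, and $d_g=1$ if that set is empty.

Given a Borel probability measure $\nu_\eps$ on $\Omega_\eps$, let $g_1,g_2,\ldots$ be independent with law $\nu_\eps$, and consider the random orbits $X_n=g_n(X_{n-1})$. Write
$$p_\eps(E|x)=\nu_\eps\{g:g(x)\in E\},\qquad \cT\sigma=\int g_*\sigma\,d\nu_\eps(g).$$
A probability measure $\sigma$ is {\em stationary} if $\cT\sigma=\sigma$. It is {\em physical} if $\frac1n\sum_{j<n}\delta_{X_j}\to\sigma$ weakly with positive probability when $X_0$ is uniformly distributed. We denote the total variation norm by $\|\cdot\|$; on densities it is the $L^1$ norm.

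\begin{mainthm}
Given $f$ and $\beta$ as above, $\theta\in(0,1)$ and $L>1$, there exists $a_0>0$ with the following property. For each small $\eps>0$, let $\nu_\eps$ be carried by the $L$-regular maps in $\Omega_\eps$, and assume:
\begin{enumerate}
\item[(N1)] $p_\eps(J|x)\le1-\theta$ for every $x$ and every interval $J$ with $|J|\le\theta\eps$;
\item[(N2)] one of the following holds:
\begin{enumerate}
\item[(a)] $\int\log^+\big(\eps/|z-y|\big)\,p_\eps(dz|x)\le\eps^{-a_0}$ for all $x,y$;
\item[(b)] $p_\eps\ge\theta p'_\eps$, where $p'_\eps$ is a Markov kernel with $p'_\eps(J|x)\le\eps^{-L}|J|^{1/L}$ for every $x$ and every interval $J$.
\end{enumerate}
\end{enumerate}
Then the following hold:
\begin{enumerate}
\item[(i)] For each small $\eps$ there is a unique absolutely continuous stationary measure $\mu_\eps$. For Lebesgue almost every $X_0$, the random orbit is almost surely equidistributed for $\mu_\eps$. In particular $\mu_\eps$ is the only physical measure.
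\item[(ii)] For each $b>0$ we have $\|\mu_\eps-\mu\|\le\eps^{\beta-b}$ for all small $\eps$.
\end{enumerate}
\end{mainthm}

The Main Theorem of~\cite{Sh} gives (i) and $\|\mu_\eps-\mu\|\to0$. It assumes that the random maps are $\eps$-close to $f$ in $C^1$, that they lie in an {\em admissible} space, and that
\begin{equation}\label{eqn:shen}
p_\eps(E|x)\le L(|E|/2\eps)^{1/L}\quad\text{for all Borel sets }E.
\end{equation}
Admissibility gives a fixed number of critical points, $|D\log|Dg||\le C/d_g$ and $|Dg|\ge C^{-1}d_g^{\ell-1}$. So that theorem is contained in ours, with $\beta=1/\ell$. Here are some cases which it does not cover.
\begin{itemize}
\item Let $f(I)\subset(0,1)$ and $g=f+\eps\xi$, where $|\xi|\le1$. The theorem applies {\em whenever the law of $\xi$ is not carried by a set of Hausdorff dimension zero}. Indeed, such a law has positive lower local dimension on a set of positive measure, so a restriction of it gives mass at most $C|J|^{1/L}$ to each interval $J$. No condition on the mean is imposed.
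\item By (N2a), it applies to the Bernoulli noise $\pm\eps/2$ as soon as an independent uniform noise of size $\exp(-\eps^{-a_0/2})$ is added.
\item Condition (\ref{eqn:shen}) can be replaced by the weakest condition of its kind: $p_\eps(E|x)\le1-\theta$ for Borel sets with $|E|\le\theta\eps$. For then the part of $p_\eps(\cdot|x)$ with density at most $1/(\theta\eps)$ has mass at least $\theta$.
\end{itemize}

The exponent $1/\ell$ cannot be improved in general. Take $f(x)=4x(1-x)$, $t=\eps/20$ and $g=(1-3t)f+\xi$, with $\xi$ uniform on $[t,2t]$. Then $\mu_\eps((1-t,1])=0$, while $\mu((1-t,1])\asymp\eps^{1/2}$. Nor can (N1) be omitted. There are parameters with $4-a\asymp4^{-k}$ for which $ax(1-x)$ has a superattracting cycle of period $k$, and noise uniform on $[0,5^{-4k}]$ leaves a tiny neighborhood of this cycle invariant. It is natural to hope that (N1) alone is sufficient. This is false.

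\begin{theo}\label{theo:example}
Let $f(x)=4x(1-x)$ and $\beta=1/200$. There are $\theta$, $L$ and a sequence $\eps\to0$ for which the uniform measure on twelve suitable $L$-regular maps in $\Omega_\eps$ satisfies {\rm(N1)} and has a finitely supported physical measure.
\end{theo}

These maps are not translates of $f$, and their derivatives are close to $Df$ only in the sense of (\ref{eqn:close}). We do not know whether the conclusions of the Main Theorem hold for the exact Bernoulli perturbation $f\pm\eps$.

Shen~\cite[\S1]{Sh} asked for a formulation which covers both his random maps and the Markov chains of~\cite{KK}. Our proof rests on an inequality (Theorem~\ref{theo:ineq}) which requires neither (N2) nor regularity, and which tolerates small errors in the transition probabilities. It therefore applies to both kinds of perturbation. In the next statement $p_\eps$ is an arbitrary Markov kernel on $I$.

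\begin{theo}\label{theo:markov}
Assume $f(I)\subset(0,1)$. Suppose that $p_\eps(\cdot|x)$ is within $L\eps^{1/L}$, in total variation, of the law of $f(x)+\eps\xi$, where $\xi$ has a density $r_x=r_{\eps,x}$ with
$$\int_\R|r_x(t)-r_{x'}(t+h)|\,dt\le L(|x-x'|+|h|)^{1/L}\quad\text{for all }x,x',h.$$
Suppose also that either $|\xi|\le1$, or $f$ is a Collet--Eckmann map and $\PP(|\xi|>t)\le Lt^{-1/L}$ for all $t>0$. Then there is $b>0$ such that for small $\eps$ the chain has a unique stationary measure $\mu_\eps$, and $\|\mu_\eps-\mu\|\le\eps^b$.
\end{theo}

These chains are modeled on those of~\cite{KK}, where weak convergence was proved for Misiurewicz maps. We assume $f(I)\subset(0,1)$ to avoid conventions at the endpoints. Some regularity in $x$ is necessary, see~\cite{BK}.

Between~\cite{KK} and~\cite{Sh}, stochastic stability was obtained under conditions of Benedicks--Carleson type in~\cite{BeY,Ts,BaV}. Abstract criteria were given in~\cite{AA,AV}. Recently Ji treated contracting Lorenz maps under (\ref{eqn:shen}) in~\cite{J1}, and some singular physical measures under noise with bounded density in~\cite{J2}. For random {\em diffeomorphisms}, H\"older regularity of stationary measures holds for very general noise~\cite{GKM}. Without invertibility there can be atomic physical measures, as Goverse and Kleptsyn~\cite{GK} showed on the circle; Theorem~\ref{theo:example} produces them arbitrarily close to a quadratic map.

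From~\cite{Sh} we take the estimates on the growth of derivatives along all perturbed orbits. This is the only place where summability is used. We do not use an inducing scheme. Resampling one well-chosen map shows that deep returns to the critical set are rare. A maximal inequality and a comparison of scales then show that any almost stationary density of moderate variation has a piece which is spread over an interval of definite size. Applying this to the positive and negative parts of a function of mean zero gives Theorem~\ref{theo:ineq}. Condition (N2) is needed only to rule out concentration of mass at superpolynomially small scales.

In \S\ref{sec:prel} we state the intermediate results and prove some lemmas on distortion. The Main Theorem and Theorem~\ref{theo:markov} are deduced in \S\ref{sec:main}. The measure $\mu$ is studied in \S\ref{sec:det}, and the depth of random returns in \S\ref{sec:depth}. The two intermediate theorems are proved in \S\S\ref{sec:large} and~\ref{sec:reg}, and Theorem~\ref{theo:example} in \S\ref{sec:example}.

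\section{Preliminaries and statement of results}\label{sec:prel}
\subsection{Notations}
The letter $C$ denotes constants which may depend on $f,\beta,\theta,L$ and on auxiliary exponents, but not on $\eps$, $\nu_\eps$, scales or times. We always assume that $\eps$ is small. Balls are taken in $I$. A function $\varphi$ on $I$ is identified with the measure $\varphi\,dx$, and $\Var\varphi$ is the variation of its extension by zero to $\R$.

Let $\Crit$ be the critical set of $f$, let $\CV=f(\Crit)$ and $d(x)=\dist(x,\Crit)$, and let $Q=\max|Df|>1$. Let $\ell_c$ be the order of $c\in\Crit$ and $\ell_{\min}=\min\ell_c>1$. As in~\cite{Sh}, $\tB(c;\delta)$ is the component of $f^{-1}(B(f(c),\delta))$ containing $c$, and $\tB(\delta)=\bigcup_c\tB(c;\delta)$. The length $|\tB(c;\delta)|$ is asymptotic to a multiple of $\delta^{1/\ell_c}$. Fix a small $\delta_*>0$. Put $d_*(x)=|f(x)-f(c)|$ on $\tB(c;\delta_*)$ and $d_*=\delta_*$ outside $\tB(\delta_*)$. By non-flatness,
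\begin{equation}\label{eqn:nonflat}
|Df|\,d\asymp d_*,\qquad |Df|\ge C^{-1}d_*^{1-1/\ell},\qquad \big|D\log|Df|\big|+|D\log d_*|\le C/d.
\end{equation}
Set
$$\kappa=\tfrac12\min(\beta,\ell_{\min}-1),\qquad \ud=\eps^{1+\kappa},\qquad Z=\tB(\ud),\qquad \eta=\eps^{\beta/2}.$$
By (\ref{eqn:close}) and (\ref{eqn:nonflat}), for $g\in\Omega_\eps$ and $x\notin Z$ we have
\begin{equation}\label{eqn:eta}
e^{-\eta}\le Dg/Df\le e^{\eta}\quad\text{a.e. on }B(x,d(x)/2).
\end{equation}
If $g\in\Omega_\eps$ is $C^1$, then $d_*\le C\eps^{1+\beta}$ at its critical points. Hence $d_*\le C(\eps^{1+\beta}+\eps^{\ell_{\min}})$ within distance $3\eps$ of them, and
\begin{equation}\label{eqn:critg}
d_g(x)\le3\eps\ \Longrightarrow\ x\in Z.
\end{equation}

A sequence $x_0,\ldots,x_n$ in $I$ is an {\em $\eps$-pseudo-orbit} if $|x_{j+1}-f(x_j)|\le\eps$ for all $j$. For such a sequence, and in particular for a random orbit, we write
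$$D_{j,k}=\prod_{j\le i<k}|Df(x_i)|,\qquad S_n=\sum_{0\le j<n}\frac1{d(x_j)D_{j,n}}.$$
Finally, $G_k=g_k\circ\cdots\circ g_1$.

\subsection{Growth of derivatives along pseudo-orbits}
\begin{prop}[{\cite[Theorem 1 and Proposition 5.6]{Sh}}]\label{prop:shen}
There are $K\ge1$ and positive functions with $\Lambda(\delta)\to\infty$, $\vartheta(\delta)\to0$ and $\chi(\delta)=\delta^{o(1)}$ as $\delta\to0$, such that the following hold. Let $0\le K\eps\le\delta\le\delta_*$ with $\delta>0$, and let $x_0,\ldots,x_n$ be an $\eps$-pseudo-orbit with $x_j\notin\tB(\delta)$ for $j<n$. Then:
\begin{enumerate}
\item[(a)] $D_{0,n}\ge\delta e^{\chi(\delta)n}$;
\item[(b)] if $x_n\in\tB(c;\delta)$, then $|\tB(c;\delta)|S_n\le\vartheta(\delta)$;
\item[(c)] if $x_n\in\tB(c;\delta)$ and $\dist(x_0,\CV)\le4\delta$, then $D_{0,n}\ge\Lambda(\delta)e^{\chi(\delta)n}|\tB(c;\delta)|/\delta$.
\end{enumerate}
\end{prop}

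In~\cite{Sh} this is stated, without any ergodicity assumption, for orbits under $C^1$ self-maps which are $\delta$-close to $f$ in $C^1$. If $f(I)\subset(0,1)$, a pseudo-orbit is such an orbit under translates of $f$. In general, first extend $f$ to an interval containing $I$ in its interior. Beyond a periodic endpoint attach a copy of the dynamics, glued by reflection in a linearizing coordinate. Beyond a non-periodic endpoint attach a short monotone piece. The extension is again summable and has only repelling periodic points. Now use the maps $f+t\omega$, $|t|\le\eps$, where $\omega$ is a fixed bump function equal to $1$ near $I$. This accounts for the constant $K$.

We may assume that $\Lambda$ is non-increasing with $\Lambda(\delta)\le1/\delta$, and that $\vartheta$ and $\chi$ are non-decreasing and at most $1$. Put $\delta_\eps=2K\eps$.

\subsection{Two intermediate theorems}
Consider the following condition.
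\begin{enumerate}
\item[(N1$'$)] There is $s\in[\eps/\Lambda(K\eps),3\eps]$ such that for all $x,y\in I$,
$$p_\eps(B(y,\theta s)|x)\le(1-\theta)\,p_\eps(B(y,s)|x).$$
\end{enumerate}
Condition (N1) implies (N1$'$), with $s=3\eps$ and with $\theta/6$ in place of $\theta$.

\begin{theo}\label{theo:ineq}
Let $\nu_\eps$ be probability measures on $\Omega_\eps$ satisfying {\rm(N1$'$)}. For each $b>0$ there is $\gamma>0$ such that for small $\eps$ and every function $\psi$ of bounded variation with $\int\psi=0$,
$$\|\psi\|\le2\eps^{-b}\|\cT\psi-\psi\|+2\exp(-\eps^{-\gamma})\Var\psi.$$
\end{theo}

Write $\cA_T=\frac1T\sum_{0\le n<T}\cT^n$.

\begin{theo}\label{theo:reg}
There are $a_0,A>0$ such that under the hypotheses of the Main Theorem the following holds for small $\eps$. For each Lipschitz probability density $\varphi$ and all large $T$, there is a function $u$ with $\Var u\le\eps^{-A}$ and
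$$\|\cA_T\varphi-u\|\le\eps^{a_0/2}(\cA_T\varphi)(\tB(\delta_\eps))+C\eps.$$
\end{theo}

We shall also need the following deterministic fact.

\begin{prop}\label{prop:mu}
For each $b>0$ and small $\eps$, there is a function $u$ with $\|\mu-u\|+\eps\Var u\le\eps^{1/\ell-b}$. Moreover, $\|g_*\mu-\mu\|\le\eps^{\beta-b}$ for all $g\in\Omega_\eps$.
\end{prop}

\subsection{Estimates of distortion}
The first lemma is the usual telescope estimate, as in~\cite{Ts,Sh}.

\begin{lemm}\label{lem:dist}
There is $\zeta_0>0$ with the following property. Let $g_1,\ldots,g_n\in\Omega_\eps$, let $x_j=G_j(x_0)\notin Z$ for $j<n$, and let $r>0$ satisfy $\zeta:=rS_n+n\eta\le\zeta_0$. Then on $B(x_0,r/D_{0,n})$ each $G_k$, $k\le n$, is strictly monotone and
$$1/2\le e^{-C\zeta}\le|DG_k|/D_{0,k}\le e^{C\zeta}\le2\quad\text{a.e.}$$
\end{lemm}
\begin{proof}
If the assertion holds for some $k<n$, then $G_k$ maps the ball to within $2r/D_{k,n}\le2\zeta_0d(x_k)$ of $x_k$. There, by (\ref{eqn:nonflat}) and (\ref{eqn:eta}), $Dg_{k+1}$ has constant sign and
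$$\Big|\log\frac{Dg_{k+1}}{Df(x_k)}\Big|\le\eta+\frac{Cr}{d(x_k)D_{k,n}}.$$
These errors add up to at most $C\zeta$, so the lemma follows by induction.
\end{proof}

\begin{lemm}\label{lem:minor}
Let $X_0$ have density $\varphi$, let $U_1,\ldots,U_N$ be disjoint intervals, let $h>0$, and suppose $n\eta\le\zeta\le\zeta_0/3$. Let $E$ be an event on which $X_j\notin Z$ for $j<n$, $D_{0,n}\ge2/h$, and $X_n$ lies in some $U_i$ with $|U_i|S_n\le\zeta$. Then there are $u_i\ge0$ with
$$\cT^n\varphi\ge\sum_iu_i\frac{1_{U_i}}{|U_i|},\qquad \sum_iu_i\ge(1-C\zeta)\PP(E)-2h\Var\varphi.$$
\end{lemm}
\begin{proof}
Fix the maps. The points within $h$ of $\partial I$ carry mass at most $h\Var\varphi$. For any other initial point for which $E$ holds, apply Lemma~\ref{lem:dist} with $r=2|U_i|$. The point lies in an interval $V$ with $|V|\le h$, which $G_n$ maps homeomorphically onto $U_i$ with distortion at most $e^{C\zeta}$. Distinct intervals $V$ have disjoint interiors. Replacing $\varphi$ on each of them by its infimum loses total mass at most $h\Var\varphi$. Push forward, and integrate over the maps.
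\end{proof}

A {\em lap} of a $C^1$ map is a component of the complement of its critical set.

\begin{lemm}\label{lem:bv}
Let $g_1,\ldots,g_n$ be $C^1$ self-maps of $I$ with finitely many critical points. For $0\le j<n$ let $A_j$ be a positive function on the laps of $g_{j+1}$. Suppose that $\log A_j$ and $\log|Dg_{j+1}|$ are locally Lipschitz there, with derivatives bounded by $C_0A_j$. Given $R\ge1$ and a Lipschitz probability density $\varphi$, put
$$\Sigma=\frac1{|DG_n|}\Big(2R\Var\varphi+\sum_{j<n}(A_j\circ G_j)|DG_j|\Big).$$
Then for every union $E$ of laps of $G_n$ there is a function $u$ with
$$\|(G_n)_*(\varphi1_E)-u\|+\frac{\Var u}{R}\le\frac1R+(1+14C_0)\int\min(1,\Sigma/R)\,\varphi\,dx.$$
\end{lemm}
\begin{proof}
Let $w=\min(1,(2-\Sigma/R)^+)$ and $u=(G_n)_*(w\varphi1_E)$. The first term on the left is at most $\int_{\Sigma>R}\varphi$. The function $v=w\varphi/|DG_n|$ is Lipschitz and vanishes near the critical points of $G_n$. Since $u$ is a sum of the functions $v\circ G_n^{-1}$ over laps, $\Var u\le\Var v$.

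For $k\le n$ we have $|D\log|DG_k||\le C_0\Sigma|DG_n|$. So each term of $\Sigma$ has logarithmic derivative at most $3C_0\Sigma|DG_n|$, and $|Dw|\le6C_0\Sigma|DG_n|$. Where $\Sigma\le2R$ we also have $|DG_n|\ge\Var\varphi$. Hence $\Var v\le1+7C_0\int_{\Sigma\le2R}\Sigma\varphi$.
\end{proof}

\subsection{A maximal inequality}
The following is classical.
\begin{lemm}\label{lem:max}
Let $y_0,\ldots,y_{T-1}\ge0$ and $\lambda>0$. The number of $n\le T$ such that $\sum_{j\le k<n}y_k>\lambda(n-j)$ for some $j<n$ is at most $\lambda^{-1}\sum_ky_k$.
\end{lemm}
\begin{proof}
Take the largest such $n$ and a corresponding $j$. Remove $(j,n]$, and repeat with the integers not exceeding $j$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
In this section we assume Theorems~\ref{theo:ineq} and~\ref{theo:reg} and Proposition~\ref{prop:mu}.

\subsection{Almost stationary measures}
\begin{lemm}\label{lem:almost}
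Assume {\rm(N1$'$)} and fix $b,A>0$. For small $\eps$, every probability measure $\sigma$ and every $u$ with $\Var u\le\eps^{-A}$ satisfy
$$\|\sigma-\mu\|\le C\eps^{-b}\big(\|\cT\sigma-\sigma\|+\|\sigma-u\|+\eps^{\beta-b}\big).$$
\end{lemm}
\begin{proof}
Let $u_0$ approximate $\mu$ as in Proposition~\ref{prop:mu}, and put $\psi=u-u_0-\int(u-u_0)$. Then $\Var\psi\le\eps^{-A-2}$, and $\psi$ is within $2\|\sigma-u\|+2\eps^{\beta-b}$ of $\sigma-\mu$. Since $\|\cT\mu-\mu\|\le\eps^{\beta-b}$, Theorem~\ref{theo:ineq} gives the result.
\end{proof}

\subsection{Physical measures and strong stochastic stability}
\begin{proof}[Proof of the Main Theorem]
Take $0<b<\min(a_0,\beta)/4$. Let $\varphi$ be a Lipschitz probability density and $\sigma_T=\cA_T\varphi$. We have $\|\cT\sigma_T-\sigma_T\|\le2/T$. By (\ref{eqn:mutail}) below, $\sigma_T(\tB(\delta_\eps))\le\|\sigma_T-\mu\|+\eps^{\beta-b}$. So Theorem~\ref{theo:reg} and Lemma~\ref{lem:almost} give, for large $T$,
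$$\|\sigma_T-\mu\|\le C\eps^{a_0/2-b}\|\sigma_T-\mu\|+C\eps^{\beta-2b}.$$
Absorbing the first term and approximating, we obtain for {\em every} probability density $\varphi$
\begin{equation}\label{eqn:Delta}
\limsup_{T\to\infty}\|\cA_T\varphi-\mu\|\le\Delta:=C\eps^{\beta-2b}<1.
\end{equation}

A weak limit $\sigma$ of $\cA_T1$ is stationary and $\|\sigma-\mu\|\le\Delta$. So its absolutely continuous part $\sigma'$ is not zero. Regular maps are non-singular, hence $\cT\sigma'$ is absolutely continuous. As $\cT\sigma'\le\sigma$, we get $\cT\sigma'\le\sigma'$, and so $\cT\sigma'=\sigma'$. Normalize $\sigma'$ to obtain $\mu_\eps$. Then (\ref{eqn:Delta}) gives $\|\mu_\eps-\mu\|\le\Delta$.

Let $\psi\in L^1$ have mean zero. By (\ref{eqn:Delta}), $l(\psi):=\limsup_T\|\cA_T\psi\|\le\Delta\|\psi\|$. For every $N$ we have $l(\psi)=l(\cA_N\psi)\le\Delta\|\cA_N\psi\|$. Thus $l(\psi)\le\Delta l(\psi)$, and $l(\psi)=0$. Therefore $\cA_T\varphi\to\mu_\eps$ in norm for every probability density $\varphi$. In particular $\mu_\eps$ is the only absolutely continuous stationary measure, and so it is ergodic. Since $b$ was arbitrary, (ii) follows.

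Let $P(x)$ be the probability that the orbit of $x$ is equidistributed for $\mu_\eps$. Then $P(x)=\int P(g(x))\,d\nu_\eps(g)$, and $\int P\,d\mu_\eps=1$ by the ergodic theorem. Hence $\int P\,dx=\int P\cdot\cA_T1\,dx\to1$. This proves (i).
\end{proof}

\subsection{Markov chains}
\begin{proof}[Proof of Theorem~\ref{theo:markov}]
We approximate the chain by random maps, using the standard representation by quantiles. Let $h\asymp\eps^{b_1}$ with $1/h$ an integer, where $b_1>0$ is small. Let $R=1$ in the case $|\xi|\le 1$, and $R=1/h$ in the Collet--Eckmann case. For $x\in h\Z\cap I$, condition $r_x$ on $[-R,R]$ and convolve it with the uniform law on $[-h,h]$. Interpolate linearly in $x$. Then mix in, with weight $h$, the uniform law on $[-2R,2R]$. Call the result $\tilde r_x$. We have $\|\tilde r_x-r_x\|\le Ch^{1/L}$.

The distribution function of $\tilde r_x$ is $h^{-1}$-Lipschitz in $x$, and has slope at least $h/4R$ on $[-2R,2R]$. So its $t$-quantile $\xi_t(x)$ is $4Rh^{-2}$-Lipschitz in $x$. Put $\bar\eps=2R\eps$ and $\beta=1/(2\ell)$. If $b_1$ is small, the maps $f+\eps\xi_t$ belong to $\Omega_{\bar\eps}$. Choose $t$ uniformly in $(0,1)$, and let $\cT$ be the resulting operator. Its transition probabilities are within $\eps^{b_2}$ of $p_\eps$, for some $b_2>0$.

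Let us check (N1$'$). If $R=1$, then (N1) holds, since $\int_Jr_x\le|J|/2t+Lt^{1/L}$ for all intervals $J$ and all $t>0$. For a Collet--Eckmann map, $\chi$ can be taken constant~\cite[remark after Theorem 1]{Sh}. In Proposition~\ref{prop:shen}(c) we have $Q^n\ge|\tB(c;\delta)|/\delta$, so after halving $\chi$ we may take for $\Lambda(\delta)$ a negative power of $\delta$. Thus $s=2h\eps=h^2\bar\eps$ is in the permitted range if $b_1$ is small. The transition probabilities of $\cT$ are mixtures of uniform laws on intervals of length at least $2h\eps$, and such mixtures satisfy (N1$'$) with $\theta=1/10$.

The last description is valid in both cases. It shows that $\Var\cT\sigma\le1/(h\eps)$ for every probability measure $\sigma$, and that $p_\eps(E|x)\le\eps^{b_2}+|E|/(2h\eps)$. This is Doeblin's condition, so $p_\eps$ has a stationary measure $\sigma$, see~\cite[Chapter V]{Do}. Any such measure satisfies $\|\cT\sigma-\sigma\|\le\eps^{b_2}$. Lemma~\ref{lem:almost}, with $u=\cT\sigma$, gives $\|\sigma-\mu\|\le\eps^b$ for some $b>0$. If there were two stationary measures, there would be two mutually singular ones, which is now impossible.
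\end{proof}

\section{Some properties of the deterministic dynamics}\label{sec:det}
Here we prove Proposition~\ref{prop:mu}. Since $f(\tB(t))$ lies within $t$ of $\CV$, invariance and the $L^p$ bound of~\cite{BRSS} give
\begin{equation}\label{eqn:mutail}
\mu(\tB(t))\le Ct^{\omega}\quad\text{for each fixed }\omega<1/\ell.
\end{equation}

\begin{lemm}\label{lem:true}
Along an orbit of $f$ we have $d(x_0)D_{0,n}\ge C^{-1}\min_{j<n}d_*(x_j)$.
\end{lemm}
\begin{proof}
Let the minimum be $t>0$, first attained at time $k$. If $t=\delta_*$, use Proposition~\ref{prop:shen}(a). Otherwise use (b) with $\delta$ slightly larger than $t$. It gives $d(x_0)D_{0,k}\ge d(x_k)$, and hence $d(x_0)D_{0,k+1}\ge t/C$.

Next let $k'$ be the first time in $(k,n)$ at which $d_*$ is minimal, and let $t'=d_*(x_{k'})\ge t$. If $t'<\delta_*$, then (c) with $\delta$ slightly larger than $t'$ gives $D_{k+1,k'+1}\ge\Lambda(\delta_*)/C\ge1$, as $\delta_*$ is small. Repeat this until the remaining piece of orbit avoids $\tB(\delta_*)$. By (a), that piece contributes a factor at least $\delta_*$.
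\end{proof}

\begin{lemm}\label{lem:tail}
Regard $S_n$ and $D_{0,n}$ as functions of the initial point of an orbit of $f$. For each $\omega'<1/\ell$ we have $\mu(S_n>v)\le Cv^{-\omega'}$ for all $n,v\ge1$. Moreover $D_{0,n}\to\infty$ in $\mu$-measure.
\end{lemm}
\begin{proof}
Take $\omega\in(\omega',1/\ell)$, $p=2/\omega$ and a small $\gamma<1/(2p)$. Let $t$ be small. By (\ref{eqn:mutail}), outside a set of measure $Ct^\omega$ we have $d_*(x_{n-k})\ge tk^{-p}$ for $1\le k\le n$. For such an orbit, Lemma~\ref{lem:true} gives $d(x_{n-k})D_{n-k,n}\ge tk^{-p}/C$. If $k\ge t^{-4\gamma}$, then $k\chi(tk^{-p})\ge t^\gamma k^{1/2}\ge k^{1/4}$, so Proposition~\ref{prop:shen}(a) gives
$$D_{n-k,n}\ge tk^{-p}\exp(k^{1/4}).$$
This proves the last assertion. Use the first bound for $k<t^{-4\gamma}$ and the second, together with $d\ge d_*/C$, for the other $k$. We get $S_n\le Ct^{-1-4\gamma(p+1)}$, and the lemma follows if $\gamma$ is small enough.
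\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mu}]
We may assume $b<1/\ell$. Let $J$ be a lap of $f$, and let $\varphi$ be a Lipschitz probability density with $\|\varphi-\mu\|\le\eps$. Apply Lemma~\ref{lem:bv} with $g_j=f$, $A_j=1/d$, $R=1/\eps$ and $E=f^{-(n-1)}(J)$, which is a union of laps up to a finite set. Here $\Sigma=S_n+2R\Var\varphi/D_{0,n}$. For large $n$, Lemma~\ref{lem:tail} and the invariance of $\mu$ give a function $u_J$ with
\begin{equation}\label{eqn:uJ}
\|f_*(\mu|_J)-u_J\|+\eps\Var u_J\le C\eps^{1/\ell-b/2}.
\end{equation}
Summing over $J$ proves the first assertion.

Let $g\in\Omega_\eps$. On the interval $J\setminus\tB(\eps)$ we can write $g=H\circ f$, where $|H-\mathrm{id}|\le\eps$ and $|DH-1|\le C\eps^\beta$. Extend $H$ to $\R$ by translations. Then
$$\|H_*u_J-u_J\|\le2\eps\Var u_J+C\eps^\beta\|u_J\|.$$
Also $g_*(\mu|_J)$ is within $2\mu(\tB(\eps))$ of $H_*f_*(\mu|_J)$. By (\ref{eqn:mutail}) and (\ref{eqn:uJ}), the second assertion follows.
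\end{proof}

\section{Depth of returns to $\tB(\delta_\eps)$}\label{sec:depth}
The next proposition replaces the recurrence estimates of~\cite[\S7.1]{Sh}, which use (\ref{eqn:shen}) at the first step of an excursion. We use instead a different step for each scale.

\begin{prop}\label{prop:depth}
Assume {\rm(N1$'$)}. There is $a\in(0,1)$, depending only on $f$ and $\theta$, such that the following holds. Let $X_0$ be any point of $\tB(\delta_\eps)$, and let $\tau\ge1$ be the time of the first return to $\tB(\delta_\eps)$. Then
$$\PP\big(\tau<\infty,\ X_\tau\in\tB(u\delta_\eps)\big)\le Cu^a\quad\text{for }\eps\le u\le1.$$
\end{prop}

\begin{proof}
Put $\delta=K\eps$, $\delta_i=(2-2^{-i})\delta$ and $M=600Q/\theta$. Fix $n\ge1$ and $c\in\Crit$. Let $t_i=M^{-i}|\tB(c;\delta)|/(4K)$ and
$$E_i=\big\{|X_n-c|<t_i,\ X_k\notin\tB(\delta_i)\text{ for }0<k<n\big\}.$$
We shall prove that
\begin{equation}\label{eqn:onestep}
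\PP(E_i)\le(1-\theta)\PP(E_{i-1})\quad\text{whenever }t_{i-1}>32Qs.
\end{equation}
Since $t_0\ge\eps^{1/\ell_{\min}}/C$, this applies for all $i\le C^{-1}\log(1/\eps)$. The events $E_0$ for different $(n,c)$ are disjoint, because they describe the first entry to $\tB(\delta)$. A first return to $\tB(2\delta)$ at time $n$, within $t_i$ of $c$, implies $E_i$. So the total probability of these returns is at most $(1-\theta)^i$. Points of $\tB(c;u\delta_\eps)$ are within $Cu^{1/\ell}t_0$ of $c$, and the proposition follows.

{\em Step 1: choice of a time.} Write $t=t_{i-1}$. On $E_{i-1}$, for $1\le j\le n$, let $W_j$ be the component of $(g_n\circ\cdots\circ g_{j+1})^{-1}(B(c,t))$ which contains $X_j$. Let $\pi$ be the largest $j$ with $|W_j|\le32Qs$, and put $\pi=0$ if there is none.

Consider a pseudo-orbit in $E_i$. By Proposition~\ref{prop:shen}(c) and the lower bound on $s$, we have $D_{1,n}\ge t/s$. Let $j_0<n$ be the largest index with $D_{j_0,n}\ge t/s$. Then $D_{j_0,n}\le Qt/s\le\eps^{-2}$. So (a) gives $n-j_0\le3\log(1/\eps)/\chi(\delta)$, and $(n-j_0)\eta$ is small. By (b), Lemma~\ref{lem:dist} applies with $r=4t$ to $X_j,\ldots,X_n$ for each $j\ge j_0$. Therefore
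$$B\big(X_j,t/(4D_{j,n})\big)\subset W_j\subset B\big(X_j,4t/D_{j,n}\big).$$
In particular $|W_{j_0}|\le8s$, while $|W_n|\ge t$. Thus $j_0\le\pi<n$. For $j=\pi$, the inequalities $|W_j|\le32Qs<|W_{j+1}|$ give
$$\frac t{128Qs}\le D_{j,n}\le\frac t{4s}.$$
This has two consequences.
\begin{enumerate}
\item A point of $W_j$ which is mapped to within $t_i$ of $c$ lies within $4t_i/D_{j,n}<\theta s$ of $X_j$.
\item We have $B(X_j,s)\subset W_j$. If $X_j$ is replaced by a point of this ball, keeping the earlier points and the later maps, then the new sequence lies in $E_{i-1}\cap\{\pi=j\}$.
\end{enumerate}
To verify (2), note that the intervals $W_k$, $k\ge j$, do not change, so neither does $\pi$. For $j\le k<n$ the point $X_k$ moves by at most
$$2sD_{j,k}\le t/D_{k,n}\le\vartheta(\delta)M^{1-i}d(X_k),$$
by Proposition~\ref{prop:shen}(b). By (\ref{eqn:nonflat}), the new value of $d_*$ is at least $(1-2^{-i-1})\delta_i\ge\delta_{i-1}$.

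{\em Step 2: resampling.} Fix $j$ and all the maps except $g_j$. Then $X_j$ has law $p=p_\eps(\cdot|X_{j-1})$, and it determines the orbit. Let $Y$ and $Y'$ be the sets of values of $X_j$ for which $E_i\cap\{\pi=j\}$ and $E_{i-1}\cap\{\pi=j\}$ hold, respectively. Let $W$ be a component of $(g_n\circ\cdots\circ g_{j+1})^{-1}(B(c,t))$ which contains a point $y\in Y$. By (1), (N1$'$) and (2),
$$p(Y\cap W)\le p(B(y,\theta s))\le(1-\theta)p(B(y,s))\le(1-\theta)p(Y'\cap W).$$
Sum over $W$, integrate over the other maps, and sum over $j$. This proves (\ref{eqn:onestep}).
\end{proof}

Every visit to $\tB(\delta_\eps)$ except the first is a return. So by the strong Markov property, for any initial law, any $T$ and $\eps\le u\le1$,
\begin{equation}\label{eqn:visits}
\sum_{k<T}\PP(X_k\in\tB(u\delta_\eps))\le1+Cu^a\sum_{k<T}\PP(X_k\in\tB(\delta_\eps)).
\end{equation}

\section{Passing to a large scale}\label{sec:large}
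In this section we prove Theorem~\ref{theo:ineq}. We may assume $b<1$. Put
$$\alpha=\min\Big(a,\frac b8,\frac1{2\ell}\Big),\qquad\gamma=\frac{\alpha\kappa}4,\qquad n=\lceil\eps^{-2\gamma}\rceil.$$
Then $n\eta$, $n\eps^{\alpha\kappa}$ and $n^3\eps^{b-\alpha}\log(1/\eps)$ tend to zero, and $n\chi(\eps)\ge\eps^{-3\gamma/2}$.

\begin{prop}\label{prop:large}
There are $r>0$ and a finite family $\cU$ of intervals such that the following holds for small $\eps$. If $\varphi$ is a probability density with
\begin{equation}\label{eqn:hyp}
\|\cT\varphi-\varphi\|\le\eps^b\quad\text{and}\quad\Var\varphi\le\exp(\eps^{-\gamma}),
\end{equation}
then $\cT^n\varphi\ge(r/n)1_U$ for some $U\in\cU$.
\end{prop}

Let $\varphi$ satisfy (\ref{eqn:hyp}), let $X_0$ have density $\varphi$, and put $m(t)=\int_{\tB(t)}\varphi$. The law of $X_k$ is within $k\eps^b$ of $\varphi$.

\subsection{Uniform distribution at one scale}
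\begin{lemm}\label{lem:uniform}
Given $C_1,\zeta>0$, the following holds if $\delta_0$, and then $\eps$, are small enough. Suppose that $\delta\in[\delta_\eps,\delta_0]$,
\begin{equation}\label{eqn:goodscale}
m(\delta)\ge\frac{\eps^\alpha}{4n},\quad\text{and}\quad m(t)\le C_1(t/\delta)^\alpha m(\delta)\ \text{ for }\ud\le t\le\delta.
\end{equation}
Then there are $u_c\ge0$ with
$$\cT^n\varphi\ge\sum_{c\in\Crit}u_c\frac{1_{\tB(c;\delta)}}{|\tB(c;\delta)|},\qquad\sum_cu_c\ge(1-\zeta)m(\delta).$$
\end{lemm}
\begin{proof}
Write $B=\tB(\delta)$, $\Lambda=\Lambda(\delta)$, $\chi=\chi(\delta)$ and $\lambda=\frac12\log\Lambda$. Define the truncated depth
\begin{equation}\label{eqn:q}
q(x)=\log^+\frac{\delta}{\max(d_*(x),\ud)}.
\end{equation}
Then $q\le2\log(1/\eps)$, and $\int q\varphi=\int_{\ud}^\delta m(t)\,dt/t\le C_1m(\delta)/\alpha$.

Call a time $k\ge n$ {\em bad} if $X_k\in B$ and $\sum_{i\le j<k}(q(X_j)-\lambda)1_B(X_j)>0$ for some $i\in[k-n,k)$. (The other visits play the role of the hyperbolic times used in~\cite{AA}.) Apply Lemma~\ref{lem:max} to the depths of the successive visits to $B$. The number of bad times in $[n,2n)$ is at most $\lambda^{-1}\sum_{j<2n}q(X_j)$. Taking expectations,
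$$\PP(n\text{ is bad})\le\frac{2C_1}{\alpha\lambda}m(\delta)+Cn\eps^b\log(1/\eps).$$
Furthermore,
$$\PP(X_j\in Z\text{ for some }j<n)\le C_1n\eps^{\alpha\kappa}m(\delta)+n^2\eps^b.$$
Let $E$ be the event that $X_n\in B$, that $n$ is not bad, and that $X_j\notin Z$ for $j<n$. We have shown that $\PP(E)\ge(1-\zeta/3)m(\delta)$, if $\delta_0$ and $\eps$ are small.

On $E$, let $k_1<\cdots<k_l=n$ be the times of the visits to $B$, and let $B_i$ be the component visited at time $k_i$. By Proposition~\ref{prop:shen}(c) and (\ref{eqn:nonflat}), for $i<l$,
$$d(X_{k_i})D_{k_i,k_{i+1}}\ge C^{-1}\Lambda e^{-q(X_{k_i})}e^{\chi(k_{i+1}-k_i)}|B_{i+1}|.$$
Multiply these inequalities, using $|B_i|\ge d(X_{k_i})$. As $n$ is not bad, we obtain
\begin{equation}\label{eqn:hyptime}
\frac{|B_l|}{d(X_{k_i})D_{k_i,n}}\le\big(C\Lambda^{-1/2}\big)^{l-i}e^{-\chi(n-k_i)}\quad\text{for }i<l.
\end{equation}
By Proposition~\ref{prop:shen}(b), the stretch outside $B$ which precedes $k_i$ contributes at most $\vartheta(\delta)|B_l|/(|B_i|D_{k_i,n})$ to $|B_l|S_n$. Hence
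$$|B_l|S_n\le C\Lambda^{-1/2}+2\vartheta(\delta).$$
By (\ref{eqn:hyptime}) and Proposition~\ref{prop:shen}(a), we also have $D_{0,n}\ge\eps^2e^{\chi n}$. Now apply Lemma~\ref{lem:minor} with $h=2\eps^{-2}e^{-\chi n}$, noting that $h\Var\varphi\le\eps^b$.
\end{proof}

\subsection{Comparison of scales}
\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\delta_0$ be a small constant, to be fixed in Case 2.

{\em Case 1: $m(\delta_0)\le1/(4n)$.} With probability at least $1/2$, the points $X_0,\ldots,X_{n-1}$ avoid $\tB(\delta_0)$. On this event Proposition~\ref{prop:shen}(a) bounds $S_n$ in terms of $\delta_0$, and gives $D_{0,n}\ge\delta_0e^{\chi(\delta_0)n}$. Apply Lemma~\ref{lem:minor} to a fixed, sufficiently fine partition of $I$. We get $\sum u_i\ge1/4$, which is enough.

{\em Case 2: $m(\delta_0)>1/(4n)$.} Let $H$ be the maximum of $m(t)/t^\alpha$ over $[\delta_\eps,\delta_0]$, attained at $\delta_1$. Then $H\ge1/(4n)$. Using (\ref{eqn:visits}) with $T=\lceil\eps^{-b/2}\rceil$, we get for $\ud\le t\le\delta_\eps$
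$$m(t)\le C(t/\delta_\eps)^am(\delta_\eps)+C\eps^{b/2}\le CHt^\alpha.$$
Put $\delta=\min(2\delta_1,\delta_0)$. Since $m(\delta)\ge H\delta_1^\alpha\ge H\delta^\alpha/2$, condition (\ref{eqn:goodscale}) holds with a constant $C_1$ which does not depend on $\delta_0$. Choose $\zeta\in(0,1/2)$ with
$$(1-2^{-3/(4\ell)})(1-\zeta)>1-2^{-1/(2\ell)}.$$
Fix $\delta_0$ so small that Lemma~\ref{lem:uniform} applies, and that $|\tB(c;t/2)|\le2^{-3/(4\ell)}|\tB(c;t)|$ for all $c$ and $t\le\delta_0$.

If $\delta=2\delta_1$, the lemma gives
$$m(\delta)-m(\delta_1)\ge(1-2^{-3/(4\ell)})(1-\zeta)m(\delta)-n\eps^b.$$
On the other hand, the choice of $\delta_1$ gives $m(\delta)-m(\delta_1)\le(1-2^{-\alpha})m(\delta)$. This is a contradiction, since $n\eps^b=o(m(\delta))$. Hence $\delta=\delta_0$, and the lemma proves the proposition with $U$ a component of $\tB(\delta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ineq}]
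Suppose the inequality fails for some $\psi$, normalized so that $\|\psi\|=2$. Its positive and negative parts $\psi^\pm$ are probability densities, and $\Var\psi^\pm\le\Var\psi$. Since $\cT\psi^+\ge(\cT\psi)^+$, we have $(\psi^+-\cT\psi^+)^+\le(\psi-\cT\psi)^+$. Both differences have total mass zero, so $\|\cT\psi^+-\psi^+\|\le\|\cT\psi-\psi\|$. The same holds for $\psi^-$. Thus $\psi^\pm$ satisfy (\ref{eqn:hyp}), and $\cT^n\psi^\pm\ge(r/n)1_{U^\pm}$ for some $U^\pm\in\cU$.

By ergodicity the grand orbit of $U^+$ has full measure. So there are $k^\pm\ge0$ such that the interior of $f^{k^+}(U^+)\cap f^{k^-}(U^-)$ contains a non-degenerate compact interval $U_0$. There are only finitely many pairs $U^\pm$ to consider. For small $\eps$, every composition of $k^\pm$ maps in $\Omega_\eps$ sends $U^\pm$ over $U_0$, and has a bounded Lipschitz constant. Hence both measures $\cT^{n+k^\pm}\psi^\pm$ dominate $1_{U_0}/(Cn)$. It follows that
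$$2-Cn\eps^b\le\big\|\cT^{n+k^+}\psi^+-\cT^{n+k^-}\psi^-\big\|\le2-\frac1{Cn}.$$
This is impossible, because $n^2\eps^b\to0$.
\end{proof}

\section{Regularity of the averaged densities}\label{sec:reg}
In this section we prove Theorem~\ref{theo:reg}, with $a_0=a\kappa/2$. Let $X_0$ have the Lipschitz density $\varphi$. Put
$$A_k=(\eps d_{g_{k+1}})^{-L},\qquad y_k=1_Z(X_k)\log A_k(X_k).$$
By (\ref{eqn:critg}) and regularity,
\begin{equation}\label{eqn:Ak}
A_k(X_k)\le\eps^{-2L}e^{y_k},\qquad\text{and}\quad|Dg_{k+1}(X_k)|\ge e^{-y_k}\ \text{ if }X_k\in Z.
\end{equation}

\subsection{Very deep returns}
This is the only place where (N2) is used.

\begin{lemm}\label{lem:deep}
Each $\EE y_k$ is finite, and $\EE y_k\le C\eps^{-a_0}\PP(X_k\in Z)+C\eps^2$ for all large $k$.
\end{lemm}
\begin{proof}
Below, $z$ runs over the critical points of $g_{k+1}$. There are at most $L$ of them, and they are independent of $X_0,\ldots,X_k$. Clearly $\EE y_0<\infty$.

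Assume (N2a) and let $k\ge1$. We have
$$y_k\le2L\log(1/\eps)1_Z(X_k)+L\sum_z\log^+\frac\eps{|X_k-z|}.$$
Given $X_{k-1}$ and $g_{k+1}$, each term of the sum has expectation at most $\eps^{-a_0}$. The term vanishes unless $|f(X_{k-1})-z|\le2\eps$, and in that case $X_k\in Z$ surely, by (\ref{eqn:critg}). The lemma follows in this case.

Assume (N2b). With $N=\eps^{-a_0}$,
$$y_k\le2LN1_Z(X_k)+L\sum_z\Big(\log\frac1{|X_k-z|}-N\Big)^+.$$
So we must bound $\int_N^\infty\PP(|X_k-z|<e^{-r})\,dr$, uniformly in $z$. Choose $K_1$ with $a_0(K_1\theta-1)\ge2$. For $r\ge N$ let $J=\lceil K_1\log r\rceil$.

A regular map $g$ satisfies $|g(V)|\ge\eps^C|V|^{L+1}$ for every interval $V$, since $d_g\ge|V|/(4L)$ on half of $V$. If $V\not\subset Z$, then $|g(V)|\ge\eps^C|V|$, by (\ref{eqn:critg}). No critical value of $f$ is ever mapped to $\Crit$, so visits to $Z$ are at least $T_\eps$ steps apart, where $T_\eps\to\infty$ as $\eps\to0$. Thus a composition $G$ of at most $J$ regular maps satisfies
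$$\log\frac1{|G(V)|}\le(L+1)^{1+J/T_\eps}\Big(\log\frac1{|V|}+CJ\log\frac1\eps\Big).$$
For small $\eps$, both $(L+1)^{1+J/T_\eps}$ and $CJ\log(1/\eps)$ are at most $r^{1/4}$. Hence $G^{-1}(B(z,e^{-r}))$ consists of at most $(L+1)^J$ intervals, each of length at most $e^{-\sqrt r}$.

Write $\cT=\theta\cT'+(1-\theta)\cT''$, where $\cT'$ is the Markov operator of $p_\eps'$. Then
$$\cT^J=(1-\theta)^J(\cT'')^J+\sum_{i<J}\theta(1-\theta)^i\,\cT^{J-1-i}\cT'(\cT'')^i.$$
Consequently, if $k\ge J$,
$$\PP(|X_k-z|<e^{-r})\le(1-\theta)^J+(L+1)^J\eps^{-L}e^{-\sqrt r/L}\le2r^{-K_1\theta}.$$
The integral of this bound over $r\ge N$ is at most $C\eps^2$. If $k<J$, the probability is at most $(\sup\varphi)(L+1)^Je^{-\sqrt r}$. The integral over these $r$ is finite, and tends to zero as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:reg}}
Let $\delta=\delta_\eps$, $B=\tB(\delta)$ and $\chi=\chi(\delta)$, and define $q$ by (\ref{eqn:q}). Now $q\le\log(1/\eps)$. By Proposition~\ref{prop:depth}, there is a constant $\lambda>0$ such that
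$$\EE\big(e^{aq(X_\tau)/2}1_{\tau<\infty}\big)\le e^{a\lambda/2}$$
for every starting point in $B$. Put $\xi_k=(q(X_k)-\lambda)1_B(X_k)$. Consider the successive visits to $B$ from time $j$ on. The exponentials of the partial sums of $a\xi_k/2$ along these visits, set equal to zero after the last visit, form a supermartingale. Its first term is at most $\eps^{-a/2}$. Hence
\begin{equation}\label{eqn:ville}
\PP\Big(\sup_{n>j}\sum_{j\le k<n}\xi_k>t\Big)\le\eps^{-a/2}e^{-at/2}\quad\text{for }t>0.
\end{equation}

We claim that for all $j<n$,
\begin{equation}\label{eqn:realder}
\prod_{j\le k<n}|Dg_{k+1}(X_k)|\ge\eps^3\exp\Big(\frac{3\chi}4(n-j)-\sum_{j\le k<n}(\xi_k+y_k)\Big).
\end{equation}
Indeed, a visit at time $k$ to a component $B'$ of $B$ contributes a factor at least $C^{-1}e^{-q(X_k)-y_k}\delta/|B'|$, by (\ref{eqn:nonflat}), (\ref{eqn:eta}) and (\ref{eqn:Ak}). Since $\eta\le\chi/4$, Proposition~\ref{prop:shen}(c) shows that a stretch of $i$ steps between two visits, ending in the component $B''$, contributes at least $\Lambda(\delta)e^{3\chi i/4}|B''|/\delta$. By (a), an initial or final stretch of $i$ steps contributes at least $\delta e^{3\chi i/4}$. In the product the lengths of the components cancel, except for the reciprocal of the first. That reciprocal and $\Lambda(\delta)$ both exceed $Ce^{\lambda+1}$, and (\ref{eqn:realder}) follows.

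Let $K_2=1+4/a$. Call $n$ {\em good} if for all $j<n$,
$$\sum_{j\le k<n}y_k\le\frac\chi8(n-j)\quad\text{and}\quad\sum_{j\le k<n}\xi_k\le K_2\log\frac1\eps+\frac\chi4(n-j).$$
By (\ref{eqn:ville}), the second condition fails with probability at most $8\eps^2/(a\chi)\le\eps$. By Lemma~\ref{lem:max}, the first fails for at most $(8/\chi)\sum_{k<T}y_k$ times $n<T$. By (\ref{eqn:visits}), $(\cA_T\varphi)(Z)\le1/T+C\eps^{2a_0}(\cA_T\varphi)(B)$. So Lemma~\ref{lem:deep} gives, for large $T$,
\begin{equation}\label{eqn:notgood}
\frac1T\sum_{n<T}\PP(n\text{ is not good})\le\frac{C\eps^{a_0}}\chi(\cA_T\varphi)(B)+2\eps.
\end{equation}

Apply Lemma~\ref{lem:bv} to each sequence of maps, with $C_0=L$, with $R=\eps^{-2L-K_2-5}$, and with $E$ the union of all the laps. If $n$ is good, then (\ref{eqn:Ak}) and (\ref{eqn:realder}) give
$$\Sigma(X_0)\le\eps^{-2L-K_2-3}\big(2R\,e^{-\chi n/4}\Var\varphi+4/\chi\big).$$
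This is at most $\eps R$ once $n$ exceeds a bound depending only on $\eps$ and $\varphi$. Average the functions given by the lemma over the maps and over $n<T$. We obtain $u$ with $\Var u\le CR$ such that, for large $T$, $\|\cA_T\varphi-u\|$ is at most a constant times the right side of (\ref{eqn:notgood}). Since $\chi=\eps^{o(1)}$, the theorem follows.\qed

\section{An example with finitely many maps}\label{sec:example}
We now prove Theorem~\ref{theo:example}. In a suitable coordinate, $f(x)=4x(1-x)$ reduces the denominators of dyadic rationals at most steps. We use this to make the random orbit of $c=1/2$ finite and recurrent.

\subsection{Construction of the maps}
Let $m$ be a large integer, and put
$$h=2^{-m},\qquad\delta=h^{100},\qquad\tau=h^{45},\qquad w=h^8,$$
so that $\delta/\tau^2=h^{10}$. Let $Y=[\tau,1-\tau]$ and $z=z(y)=\min(y,1-y)$. Define $\Phi:Y\to I$ by $\Phi(1-y)=1-\Phi(y)$ and $\Phi(y)=\sin^2(\pi t/2)$, where $t=2\sqrt{\tau(y-\tau)}$ for $y\le2\tau$ and $t=y$ for $2\tau\le y\le1/2$. This is a $C^1$ diffeomorphism with $D\Phi\asymp z$, and $\log D\Phi$ is Lipschitz with derivative $O(1/z)$. The map $F=\Phi^{-1}\circ f\circ\Phi$ is given by
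$$F(y)=\begin{cases}
4z-3\tau,&z\le5\tau/4,\\
4\sqrt{\tau(z-\tau)},&5\tau/4\le z\le2\tau,\\
2z,&2\tau\le z\le1/2-\tau,\\
1-\tau-(y-c)^2/\tau,&|y-c|\le\tau.
\end{cases}$$

For $1\le k\le45m-4$, let
$$U_k=2^{-k}\big[\tfrac13+3kw,\ \tfrac13+(3k+1)w\big]\subset(5\tau,\ 0.17).$$
Let $\varsigma$ be a smooth monotone function which equals $\delta$ to the right of $U_1$, doubles as each $U_k$ is crossed from right to left, and is locally constant elsewhere. Then $\varsigma(z)\asymp\delta/z$ on $[\tau,1/2]$ and $\varsigma\le\delta/\tau$. We can arrange that $|D\varsigma|\le C\delta/(\tau^2w)=Ch^2$. Let $\omega$ be a fixed smooth bump function, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Define twelve self-maps of $Y$ by
\begin{gather*}
F_0(y)=F(y)-\big(\delta/\tau+2h^6\min(|y-c|,h^6\tau)\big)\,\omega\big((y-c)/\tau\big),\\
F_j=F_0+j\delta\quad(1\le j\le10),\qquad F_{11}=F_0+\varsigma\circ z\circ F.
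\end{gather*}
Round the values of $F_j$ on $\delta\Z\cap Y$ down to $h^6\delta\Z$, and interpolate linearly. The resulting map $F_j^*$ is unimodal with turning point $c$. Its slopes have modulus between $h^6$ and $5$, and
\begin{equation}\label{eqn:Fstar}
|F_j^*-F|\le C\delta/(z\circ F),\qquad|DF_j^*-DF|\le Ch^2|DF|+Ch^6.
\end{equation}
Adjacent slopes have comparable moduli. So we can smooth each corner, within distance $h^{18}\delta/2$ and keeping the value at the corner, with the following result. The new map $\widehat F_j$ satisfies (\ref{eqn:Fstar}), its only critical point is $c$, and
$$|D^2\widehat F_j|\le\delta^{-2},\qquad|D\widehat F_j(y)|\ge\delta|y-c|.$$
It agrees with $F_j^*$ on $h^{18}\delta\Z\cap Y$.

Let $f_j=\Phi\circ\widehat F_j\circ\Phi^{-1}$. By (\ref{eqn:Fstar}), $|f_j-f|\le C\delta=:\eps$, and $D\Phi(\widehat F_j)/D\Phi(F)=1+O(h^{10})$. For $|y-c|\ge\tau$ we have $|DF|\ge2$, and for $|y-c|\le\tau$ we have $D\Phi(F)/D\Phi\asymp\tau$. Hence
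$$|Df_j-Df|\le Ch^2|Df|+Ch^6\tau=Ch^2|Df|+Ch\,\delta^{1/2}.$$
So $f_j\in\Omega_\eps$ for $\beta=1/200$, and $f_j$ is $L$-regular with $L$ independent of $m$. Finally $f_{11}-f_0\asymp\delta$ everywhere. Thus the uniform measure on $f_0,\ldots,f_{11}$ satisfies (N1), with $\theta$ independent of $m$.

\subsection{A finite attractor}
Let $S$ be the set of images of $c$ under all compositions of the maps $F_j^*$, including $c$ itself.

\begin{lemm}\label{lem:finite}
We have $S\subset h^{18}\delta\Z$, and the points of $S$ with $z\ge0.4$ belong to $\delta\Z$.
\end{lemm}
\begin{proof}
The {\em height} of $y$ is the least $i\ge0$ with $y\in2^{-i}\delta\Z$. A step raises the height by at most $6m$, since the slopes lie in $h^6\Z$. Call a step from $y$ {\em exceptional} in the following cases:
\begin{enumerate}
\item $|y-c|<\tau$;
\item $5\tau/4<z(y)<2\tau$;
\item $z(F(y))$ is within $2\delta$ of some $U_k$.
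\end{enumerate}
Any other step sends $y$ to $2z$ or $4z$ plus an element of $\delta\Z$. It lowers a positive height and preserves height zero.

Follow an orbit from a point of height zero with $z\ge0.4$ until $z\ge0.4$ holds again, if it ever does. Only the first step can be of type (1). After the first step, $z$ does not decrease while $z<0.1$. A point with $0.1\le z<0.4$ makes a non-exceptional step to a point with $z\ge0.19$. So type (2) occurs at most once. A step of type (1) or (2) ends at $z\le5\tau$, and is followed by at least $44m$ steps with $z<0.1$.

After a step of type (3) near $U_k$, the values $z_0,z_1,\ldots,z_k$ of $z$ satisfy
$$2^{k-i}z_i\in2^kU_k+O(4^k\delta),\qquad\text{where }4^k\delta\le h^{10}.$$
The intervals $2^iU_i$ are at least $2h^8$ apart. So type (3) does not occur again. Moreover $z_k=1/3+O(mw)$, and the orbit then spends at least $7m$ steps near the fixed point $2/3$ of $F$.

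Thus the height never exceeds $18m$. The last step of type (1) or (2) is followed by more than $18m$ non-exceptional steps before the return, and a step of type (3) by more than $6m$. So the height is zero at the return, and the lemma follows by induction.
\end{proof}

\begin{lemm}\label{lem:steer}
Each $y\in S$ is mapped to $c$ by some composition of the maps $F_j^*$.
\end{lemm}
\begin{proof}
The slopes of $F_5^*$ have modulus at least $1.9$ outside $B(c,\tau)$, and at least $h^6$ inside. Visits to this ball are at least $44m$ steps apart. So the slopes of the iterates of $F_5^*$ tend to infinity uniformly, and the preimages of $c$ are dense. Choose one within $\delta/2$ of $y$. Recall that $F_5^*$ is $5$-Lipschitz and that $F_j^*=F_5^*+(j-5)\delta$ for $j\le10$. So we can choose the maps one at a time to keep the orbit of $y$ within $\delta/2$ of the $F_5^*$-orbit of this preimage. We arrive at a point of $S$ within $\delta/2$ of $c$. By Lemma~\ref{lem:finite}, it is $c$.
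\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:example}]
By the two lemmas, the maps $f_j$ define an irreducible Markov chain on the finite set $\Phi(S)$, which contains $c=\Phi(c)$. Let $\sigma$ be its stationary measure, so that $\sigma(\{c\})>0$. Almost surely the random orbit of $c$ is equidistributed for $\sigma$.

The maps $f_j$ are $5$-Lipschitz and $Df_j(c)=0$. Choose $\rho\in(0,1)$ with $\sigma(\{c\})\log\rho+\log5<0$, and then $r>0$ with $|Df_j|\le\rho$ on $B(c,r)$. Along the orbit of $c$, assign the factor $\rho$ to each visit to $c$ and the factor $5$ to every other step. The products of these factors almost surely tend to zero, and in particular they are bounded. So almost surely there is a neighborhood of $c$ whose orbits stay within $r$ of the orbit of $c$ and converge to it. By Fubini's theorem, $\sigma$ is physical.
\end{proof}

\end{document}
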